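\documentclass[fleqn,preprint,3p,a4paper]{elsarticle}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ua}{\mathord{\uparrow}}
\newcommand{\da}{\mathord{\downarrow}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\operatorname{int}}
\newcommand{\kl}{\mathsf{KL}}
\newcommand{\KL}{\mathbf{KL}}
\newcommand{\LcS}{\mathbf{LcS}}

\begin{document}

\begin{frontmatter}

\title{On cartesian closed categories of core compact well-filtered dcpos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The core compact well-filtered dcpos are exactly the locally compact sober ones. By a theorem of Jia, Jung and Li, a cartesian closed category of pointed dcpos of this kind consists either of stably compact dcpos or of L-dcpos. We settle the second case. Call a pointed dcpo a $\kl$-dcpo if each of its principal ideals is a compact topological semilattice. We prove that the $\kl$-dcpos form a cartesian closed category of locally compact sober dcpos, and that it contains every such category in which some object is not stably compact. It is therefore maximal, and it properly contains Jung's category of L-domains. In the first case we obtain a characterization of RB-domains: an FS-domain lies, together with all compact semilattices, in a cartesian closed category of core compact dcpos if and only if it is an RB-domain. Consequently, among the cartesian closed categories of pointed domains that can be enlarged by the compact semilattices, exactly two are maximal, namely the L-domains and the RB-domains.
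\end{abstract}

\end{frontmatter}

\section{Introduction}

Domain theory needs categories of dcpos that are closed under function spaces and whose Scott topologies behave well. For continuous domains the possibilities are known. Following the work of Smyth \cite{Smyth}, Jung \cite{Jung89,Jung90} proved that the pointed domains have exactly two maximal cartesian closed full subcategories, the L-domains and the FS-domains. One would like to know what happens when continuity is weakened to core compactness, the property that makes a Scott space exponentiable. For the intermediate class of quasicontinuous domains nothing new appears \cite{JJKLZ}. The general case is the subject of Jia's thesis \cite{Jia}, where the Jia-Jung problem was raised. The solution of that problem by Xu, Shen, Xi and Zhao \cite{XSXZ} and by Lawson and Xi \cite{LX} shows that the core compact well-filtered dcpos are the locally compact sober ones; well-filteredness cannot be omitted \cite{He2}. Write $\LcS$ for the category of pointed dcpos of this kind. Jia, Jung and Li \cite{JJL} proved that a cartesian closed full subcategory of $\LcS$ consists either of stably compact dcpos or of L-dcpos. Their dichotomy does not say which categories occur on either side, and we know of no published example with a non-continuous object.

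In this paper we show that the L-side has a largest member and we identify it. It is the category $\KL$ of pointed dcpos whose principal ideals are compact topological semilattices (Theorem \ref{main1}). Thus $\KL$ is the only maximal cartesian closed subcategory of $\LcS$ with an object that is not stably compact. It contains the L-domains and also Lawson's compact semilattices without small semilattices \cite{Law70}, which are not continuous. So the L-domains are no longer maximal in $\LcS$. Two observations drive the proof. First, the epigraph of a monotone map between semilattices is a subsemilattice, and the closed subsemilattices of a compact semilattice form a compact semilattice. Second, a meet-continuous dcpo is locally compact as soon as its principal ideals are.

We then ask which domains on the stably compact side can be combined with the compact semilattices. The answer involves the RB-domains, that is, the retracts of bifinite domains. Chen, Kou and Lyu \cite{CKL26} recently showed that Lawson's disc domain is an FS-domain but not an RB-domain, and Abbadini \cite{Abb} gave a further example. He, Li, Zhou and Zhou \cite{HLZZ} showed that meet-continuity of function spaces distinguishes the disc domain and certain cone domains from RB-domains. We prove a criterion for all FS-domains (Theorem \ref{main2}): an FS-domain $Y$ is an RB-domain if and only if $[[S\to Y]\to Y]$ is meet-continuous for every compact semilattice $S$, if and only if $Y$ and all compact semilattices lie in one cartesian closed category of core compact dcpos. This yields a version of Jung's theorem in which the RB-domains take the place of the FS-domains (Corollary \ref{two}). The proof builds finite-valued maps by iterated ultrafilter limits, a device familiar from Ramsey theory.

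\section{Preliminary}

This section fixes the terminology and lists the known results on which we rely. Our general references are \cite{AJ,redbook,GL}.

For dcpos $P$ and $Q$, $[P\to Q]$ is the dcpo of Scott continuous maps with the pointwise order. Retracts are taken with respect to Scott continuous maps. We call $P$ core compact, locally compact, well-filtered, sober or stably compact if its Scott space $\Sigma P$ is so. A \emph{domain} is a continuous dcpo. An \emph{L-dcpo} is a pointed dcpo whose principal ideals are complete lattices, and an \emph{L-domain} is a continuous L-dcpo. We put $[k]=\{1,\dots,k\}$.

A dcpo $P$ is \emph{meet-continuous} \cite{KLL} if, whenever $D$ is directed and $x\leq\bigvee D$, every Scott open set containing $x$ meets $\da x\cap\da D$. For complete lattices this is the usual notion. Every domain is meet-continuous and core compact.

\begin{lemma}\label{inherit}
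Meet-continuity and core compactness pass to Scott closed subsets and to retracts.
\end{lemma}
\begin{proof}
The Scott topology of a Scott closed subset is the relative topology, which gives the first part. Let $r:P\to Q$ and $s:Q\to P$ satisfy $rs=\id$. The lattice of Scott open sets of $Q$ is a retract of that of $P$, so it is continuous if the latter is. Suppose $P$ is meet-continuous, $x\leq\bigvee D$ in $Q$, and $U$ is a Scott open set containing $x$. Some $z\in r^{-1}(U)$ lies in $\da s(x)\cap\da s(D)$, and then $r(z)\in U\cap\da x\cap\da D$.
\end{proof}

By a \emph{cartesian closed category} we always mean a cartesian closed full subcategory, closed under isomorphisms, of the category of pointed dcpos and Scott continuous maps. Equivalently, it contains a one-point dcpo and is closed under $P\times Q$ and $[P\to Q]$ (see \cite{Smyth,Jung89}).

\begin{theorem}\label{known}
\begin{enumerate}[\rm (1)]
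\item \emph{(\cite{XSXZ,LX})} A $T_0$ space is core compact and well-filtered if and only if it is locally compact and sober.
\item \emph{(\cite{Jia,JJL})} If $P$ is a dcpo and $[P\to P]$ is core compact, then $P$ is meet-continuous.
\item \emph{(\cite{Jia,JJL})} A cartesian closed category contained in $\LcS$ consists entirely of stably compact dcpos or entirely of L-dcpos.
\item \emph{(\cite{KLL,CKL21})} The lattice $\Gamma(P)$ of Scott closed subsets of a dcpo $P$ is meet-continuous if $P$ is, and is core compact if $P$ is.
\item \emph{(\cite[Corollary 5.4]{XJ}; see also \cite{He1})} A meet-continuous core compact L-dcpo is locally compact and sober.
\end{enumerate}
\end{theorem}

A \emph{compact pospace} is a compact Hausdorff space with a closed partial order. We use the following facts about it (see \cite[Chapter VI]{redbook}). Directed sets converge to their suprema and filtered sets to their infima, which exist. If $K$ is closed, then so are $\ua K$ and $\da K$. If $x\not\leq y$, then there are disjoint open sets, an upper set containing $x$ and a lower set containing $y$. The open upper sets form a stably compact topology whose compact saturated sets are the closed upper sets, and the original topology is its patch topology. Every stably compact space arises in this way.

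A map $\delta\in[P\to P]$ is \emph{finitely separated} by a finite set $M\subseteq P$ if for each $x\in P$ there is $m\in M$ with $\delta(x)\leq m\leq x$. A \emph{deflation} is a Scott continuous map $d\leq\id$ with finite image. A pointed dcpo is an \emph{FS-domain} (resp., an \emph{RB-domain}) if its identity is the supremum of a directed family of finitely separated maps (resp., deflations). Such a family is an \emph{approximate identity}. Every RB-domain is an FS-domain. Every FS-domain is a domain and a compact pospace in its Lawson topology.

If $\delta$ is finitely separated by $M$, then $\delta(x)\ll x$ for all $x$ (see \cite[Section II-2]{redbook}). It follows that $\delta^2\ll\id$ in $[P\to P]$. Indeed, a directed family with supremum above $\id$ has a member $g$ with $\delta(m)\leq g(m)$ for all $m\in M$, and then $\delta^2\leq g$.

\begin{theorem}\label{jung}\emph{(\cite{Jung89,Jung90})}
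The L-domains, the FS-domains and the RB-domains form cartesian closed categories. Every cartesian closed category of domains consists entirely of L-domains or entirely of FS-domains.
\end{theorem}

\begin{lemma}\label{criterion}
Let $P$ be a pointed dcpo. Suppose that for any finitely many Scott open sets $U_k$ and points $x_k\in U_k$ there is a deflation $d$ with $d(x_k)\in U_k$ for all $k$. Then $P$ is an RB-domain.
\end{lemma}
\begin{proof}
For a deflation $d$ and $x\in P$, the set $d^{-1}(\ua d(x))$ is Scott open, contains $x$, and is contained in $\ua d(x)$. Given $x_k\in U_k$, choose $d$ as in the hypothesis. Then choose a deflation $e$ with $e(x_k)\geq d(x_k)$ and $e(d(x_k))\in U_k$ for all $k$. We get $e^2(x_k)\in U_k$. So the hypothesis holds for squares of deflations as well.

Now let $d_1,d_2$ be deflations. By the above there is a deflation $e$ with $e^2(m)\geq d_i(m)$ for $i=1,2$ and all $m\in d_i(P)$. Then $e^2(x)\geq e^2(d_i(x))\geq d_i^2(x)$ for all $x$. Hence the squares of deflations form a directed family with supremum $\id$.
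\end{proof}

\section{Compact semilattices and their function spaces}

In this section we prove that the compact semilattices are closed under Scott continuous function spaces.

\begin{definition}
A \emph{compact semilattice} is a meet-semilattice with a greatest element $1$ and a compact Hausdorff topology for which $\wedge$ is continuous.
\end{definition}

A compact semilattice is a compact pospace and a complete lattice, and each nonempty closed subsemilattice has a least element. For its subsets, the words ``open'' and ``closed'' refer to the Hausdorff topology. If $U$ is open, then so is $\ua U=\{y: u\wedge y\in U\mbox{ for some }u\in U\}$. The next result is classical and rests on the work of Lawson \cite{Law73} (see \cite[Chapters VI and VII]{redbook}). We include a proof.

\begin{proposition}\label{cs}
For a complete lattice $S$, the following conditions are equivalent:
\begin{enumerate}[\rm (1)]
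\item $S$ is a compact semilattice for some topology.
\item $S$ is meet-continuous and core compact.
\end{enumerate}
In this case the Scott open sets are the open upper sets. So $S$ is stably compact, and the topology in \emph{(1)} is unique.
\end{proposition}
\begin{proof}
(1) $\Rightarrow$ (2): Directed sets converge to their suprema. Hence $S$ is meet-continuous and open upper sets are Scott open. It remains to show that a Scott closed set $A$ is closed.

Let $x$ be in the closure of $A$. Consider the sequences $\mathbf W=(W_n)$ of closed neighborhoods of $x$ with $W_{n+1}\wedge W_{n+1}\subseteq W_n$. For each of them, $\bigcap_nW_n$ is a closed subsemilattice; let $h_{\mathbf W}$ be its least element. Choose $a_n\in A\cap W_n$. By induction $a_{n+1}\wedge\dots\wedge a_m\in W_n$, so $b_n=\bigwedge_{k>n}a_k\in A\cap W_n$. The sequence $(b_n)$ increases, and its supremum lies in $A\cap\bigcap_nW_n$. Thus $h_{\mathbf W}\in A$. Our sequences are closed under termwise intersection, and any closed neighborhood of $x$ begins one of them. So the points $h_{\mathbf W}$ form a directed set converging to $x$, and $x\in A$.

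(2) $\Rightarrow$ (1): By core compactness, $\Sigma(S\times S)=\Sigma S\times\Sigma S$ \cite[Theorem II-4.13]{redbook}. Hence $\vee$ and $\wedge$ are jointly continuous on $\Sigma S$. Continuity of $\vee$ makes every irreducible closed set directed, so $S$ is sober and therefore locally compact. It also shows that $K\cap K'=\ua(K\vee K')$ is compact for compact saturated $K,K'$. Thus $S$ is stably compact. Give $S$ the patch topology. Under $\wedge$, the preimage of a Scott open set is open, and the preimage of a compact saturated set $K$ is the closed set $\ua\{(k,k):k\in K\}$. So $\wedge$ is continuous.
\end{proof}

Being a compact semilattice is thus a property of the order. By Lemma \ref{inherit} it passes to principal ideals and to retracts. Clearly it also passes to products and to closed subsemilattices containing $1$.

\begin{lemma}\label{adjoint}
Let $r:S\to T$ be a Scott continuous map between compact semilattices. If $r$ has a lower adjoint $l$, then $r$ is continuous and preserves all infima.
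\end{lemma}
\begin{proof}
Upper adjoints preserve infima, and preimages of open upper sets are open. Let $K\subseteq T$ be a closed upper set. Since $l$ is Scott continuous, $r^{-1}(K)=\ua l(K)$ is compact and saturated in $\Sigma S$, and hence closed.
\end{proof}

The following family is a variant of Lawson's example \cite{Law70}. It will be needed again in Section 6.

\begin{example}\label{X}
Let $\mathbf b=(b_n)_{n\geq2}$ be a sequence of positive integers. For $A\subseteq[b_n]$, put $\lambda_n(A)=\min\{1,\log_n\max\{|A|,1\}\}$. Let
$$X_{\mathbf b}=\Bigl\{(t,(A_n))\in[0,1]\times\prod_{n\geq2}2^{[b_n]}:\lambda_n(A_n)\leq t\mbox{ for all }n\Bigr\},$$
a compact metrizable space. Put $(t,(A_n))\leq(t',(A'_n))$ if $t\geq t'$ and $A_n\supseteq A'_n$ for all $n$. Then $1=(0,(\emptyset))$, and the meet of these two points is
$$\Bigl(\max\bigl\{t,t',\sup\nolimits_n\lambda_n(A_n\cup A'_n)\bigr\},\ (A_n\cup A'_n)\Bigr).$$
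Since $\lambda_n(A_n\cup A'_n)\leq\max\{t,t'\}+\log_n2$, the first coordinate is a uniform limit of continuous functions. So $X_{\mathbf b}$ is a compact semilattice.

For $i\in[b_n]$, let $e_{n,i}$ be the point with $t=0$, $A_n=\{i\}$ and all other $A_m$ empty. Every neighborhood of $1$ contains all $e_{n,i}$ with $n$ large. If $b_n\geq n$ for all $n$, then each lower bound of such a neighborhood has $t=1$. In that case $X_{\mathbf b}$ is not a domain.
\end{example}

\begin{theorem}\label{ST}
If $S$ and $T$ are compact semilattices, then so is $[S\to T]$.
\end{theorem}
\begin{proof}
Let $\mathcal H$ be the set of closed subsemilattices of $S\times T$ containing $(1,1)$, ordered by reverse inclusion. We show that $\mathcal H$ is a compact semilattice and that $[S\to T]$ is a retract of it.

Claim 1: $\mathcal H$ is a compact semilattice.

The nonempty closed subsets of $S\times T$ form a compact Hausdorff space in the Vietoris topology, on which $E\wedge F=\{e\wedge f:e\in E,f\in F\}$ is a continuous operation. The conditions $(1,1)\in E$ and $E\wedge E=E$ define $\mathcal H$ as a closed subset. For $E,F\in\mathcal H$, the set $E\wedge F$ is the smallest member of $\mathcal H$ containing $E\cup F$, so it is their meet. Note that directed suprema in $\mathcal H$ are intersections.

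Claim 2: $f\mapsto E_f=\{(x,y):f(x)\leq y\}$ is a Scott continuous map $[S\to T]\to\mathcal H$.

Since $f$ is monotone, $E_f$ is a subsemilattice, and it contains $(1,1)$. If $f(x)\not\leq y$, separate $f(x)$ and $y$ by an open upper set $V$ and an open lower set $V'$. Then $f^{-1}(V)\times V'$ is open by Proposition \ref{cs} and misses $E_f$. So $E_f$ is closed. Clearly $E_{\bigvee f_i}=\bigcap E_{f_i}$.

Claim 3: This map has a Scott continuous left inverse.

For $E\in\mathcal H$ and $x\in S$, let $f_E(x)$ be the second coordinate of the least element of $E\cap(\ua x\times T)$. Then
$$f_E(x)\leq y\iff E\cap(\ua x\times\da y)\neq\emptyset.$$
So $f_E^{-1}(\da y)$ is the lower set generated by the projection of the compact set $E\cap(S\times\da y)$. It is closed and hence Scott closed. As this holds for all $y$, the map $f_E$ is Scott continuous. The displayed equivalence also shows that $E\mapsto f_E$ is monotone and that $f_{E_f}=f$. Finally, let $(E_i)$ be directed in $\mathcal H$ with intersection $E$, and let $y=\bigvee_if_{E_i}(x)$. Every $E_i$ meets $\ua x\times\da y$, so $E$ does by compactness. Thus $f_E(x)\leq y$.
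\end{proof}

\begin{corollary}\label{PT}
If $P$ is a meet-continuous core compact dcpo and $T$ is a compact semilattice, then $[P\to T]$ is a compact semilattice.
\end{corollary}
\begin{proof}
By Theorem \ref{known}(4) and Proposition \ref{cs}, $\Gamma(P)$ is a compact semilattice. Moreover, $[P\to T]$ is a retract of $[\Gamma(P)\to T]$. The section sends $f$ to $C\mapsto\bigvee f(C)$, and the retraction sends $F$ to $x\mapsto F(\da x)$.
\end{proof}

\begin{corollary}
There is a stably compact complete lattice $D\cong[D\to D]$ that is not continuous.
\end{corollary}
\begin{proof}
Apply Scott's inverse limit construction \cite{Scott} to $D_0=X_{\mathbf b}$ with $b_n=n$, and $D_{n+1}=[D_n\to D_n]$. By Theorem \ref{ST} and Lemma \ref{adjoint}, the limit $D$ is a closed subsemilattice of $\prod_nD_n$ containing $1$. It is not continuous, because $D_0$ is a retract of it.
\end{proof}

\section{$\kl$-dcpos and a maximal cartesian closed category}

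We now pass from lattices to L-dcpos and prove the first main theorem.

\begin{definition}
A pointed dcpo $P$ is a \emph{$\kl$-dcpo} if $\da x$ is a compact semilattice for every $x\in P$. The category of $\kl$-dcpos and Scott continuous maps is denoted by $\KL$.
\end{definition}

\begin{proposition}\label{klchar}
For a pointed dcpo $P$, the following conditions are equivalent:
\begin{enumerate}[\rm (1)]
\item $P$ is a $\kl$-dcpo.
\item $P$ is a meet-continuous core compact L-dcpo.
\item $P$ is a meet-continuous, locally compact and sober L-dcpo.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) $\Rightarrow$ (2): Let $D$ be directed and $v\leq\bigvee D$. Taking meets in $\da\bigvee D$, we have $v=\bigvee_{d\in D}(v\wedge d)$. So $P$ is meet-continuous.

Let $U$ be Scott open and $x\in U$. Since $\Sigma(\da x)$ is locally compact, it has an open set $V$ and a compact set $K$ with $x\in V\subseteq K\subseteq U\cap\da x$. If $v\in V$ and $v\leq\bigvee D$, then the formula above gives $v\wedge d\in V$ for some $d\in D$. Hence $\ua V$ is Scott open in $P$, and $x\in\ua V\subseteq\ua K\subseteq U$. So $P$ is locally compact.

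(2) $\Rightarrow$ (1): By Lemma \ref{inherit} and Proposition \ref{cs}.

(2) $\Leftrightarrow$ (3): By Theorem \ref{known}(5).
\end{proof}

\begin{theorem}\label{ideal}
If $P$ is a meet-continuous core compact dcpo and $Q$ is a $\kl$-dcpo, then $[P\to Q]$ is a $\kl$-dcpo.
\end{theorem}
\begin{proof}
The dcpo $[P\to Q]$ is pointed. Fix $f\in[P\to Q]$, and for $x\in P$ let
$$Z_x=\{g\in[\da x\to Q]:g\leq f|_{\da x}\}.$$
This is a principal ideal of $[\da x\to\da f(x)]$. By Lemma \ref{inherit} and Corollary \ref{PT}, it is a compact semilattice.

Claim 1: For $x\leq x'$, the restriction map $r:Z_{x'}\to Z_x$ is continuous and preserves infima.

Clearly $r$ is Scott continuous. By Lemma \ref{adjoint} it suffices to find a lower adjoint. For $h\in Z_x$ and $z\leq x'$, put
$$l(h)(z)=\bigvee h(\da z\cap\da x),$$
the supremum being taken in the complete lattice $\da f(x')$. Then $l(h)$ is monotone and $l(h)(z)\leq f(z)$. Let $D\subseteq\da x'$ be directed and $y=\bigvee l(h)(D)$. If $w\leq x$ and $w\leq\bigvee D$, then the Scott closed set $h^{-1}(\da y)$ contains $\da w\cap\da D$. By meet-continuity it contains $w$. Hence $l(h)(\bigvee D)\leq y$, and so $l(h)\in Z_{x'}$. For $g\in Z_{x'}$, the definition gives $l(h)\leq g$ if and only if $h\leq r(g)$.

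Claim 2: $\da f$ is a compact semilattice.

By Claim 1, the families $(g_x)\in\prod_{x\in P}Z_x$ that are compatible with all restrictions form a closed subsemilattice $Z$ containing the greatest element. A map on $P$ is Scott continuous if and only if its restrictions to all principal ideals are. Therefore $g\mapsto(g|_{\da x})_{x\in P}$ is an order isomorphism from $\da f$ onto $Z$.
\end{proof}

\begin{corollary}\label{selfspace}
For an L-dcpo $P$, the following conditions are equivalent:
\begin{enumerate}[\rm (1)]
\item $P$ is a $\kl$-dcpo.
\item $[P\to P]$ is locally compact and sober.
\item $[P\to P]$ is core compact.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) $\Rightarrow$ (2) follows from Theorem \ref{ideal} and Proposition \ref{klchar}, and (2) $\Rightarrow$ (3) is clear. Assume (3). Then $P$ is meet-continuous by Theorem \ref{known}(2), and it is core compact as a retract of $[P\to P]$. Now apply Proposition \ref{klchar}.
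\end{proof}

\begin{theorem}\label{main1}
\begin{enumerate}[\rm (1)]
\item $\KL$ is a cartesian closed category contained in $\LcS$. It properly contains the category of L-domains.
\item Every cartesian closed category of core compact L-dcpos is contained in $\KL$.
\item Every cartesian closed category in $\LcS$ is contained in $\KL$ or consists of stably compact dcpos.
\item $\KL$ is a maximal cartesian closed category in $\LcS$, and it is the only one with an object that is not stably compact.
\end{enumerate}
\end{theorem}
\begin{proof}
(1): Principal ideals in a product are products of principal ideals, so $\KL$ is closed under products. By Proposition \ref{klchar} and Theorem \ref{ideal}, it lies in $\LcS$ and is closed under function spaces. It contains every L-domain by Proposition \ref{klchar}, and it contains the non-continuous lattices of Example \ref{X}.

(2): By Corollary \ref{selfspace}.

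(3): By (2) and Theorem \ref{known}(3).

(4): Take two incomparable points $a,b$, put an infinite antichain above both, and add a least element. This is an L-domain in which $\ua a\cap\ua b$ is not compact. So $\KL$ has an object that is not stably compact, and (4) follows from (3).
\end{proof}

In the same way, the compact semilattices form the largest cartesian closed category of core compact complete lattices.

\section{Function spaces from compact semilattices to RB-domains}

The compact semilattices are stably compact, so they may also be combined with dcpos that are not L-dcpos. Here we show that they can be combined with all RB-domains.

\begin{theorem}\label{SB}
If $S$ is a compact semilattice and $B$ is an RB-domain, then $[S\to B]$ is an RB-domain.
\end{theorem}
\begin{proof}
Fix a deflation $d$ on $B$. We construct a directed family of deflations on $[S\to B]$ with supremum $f\mapsto df$. As $d$ ranges over an approximate identity, Lemma \ref{criterion} then gives the result.

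Let $D=d(B)$ and $r=|D|$. Choose a bijection $j:D\to[r]$ such that $m<m'$ implies $j(m)>j(m')$. For a closed set $K\subseteq S$ and $k\geq0$, let $K^{(k)}$ be the set of meets of $r^k$ elements of $K$, repetitions being allowed. These sets are closed and increase with $k$.

Let $\mathcal F$ be a finite set of pairs $(V,K)$, where $V$ is Scott open in $S$, $K$ is closed and $V\subseteq K$. Put
$$K_{\mathcal F}(x)=\bigcap\{K:(V,K)\in\mathcal F,\ x\in V\},$$
the empty intersection being $S$. This set contains $x$ and decreases as $x$ or $\mathcal F$ increases. For fixed $\mathcal F$ it takes finitely many values, and along a directed set it is eventually equal to its value at the supremum. For $f\in[S\to B]$, let
$$E_{\mathcal F}(f,x)=\bigl\{m\in D:m\leq df(z)\mbox{ for all }z\in K_{\mathcal F}(x)^{(j(m))}\bigr\}.$$

Claim 1: $E_{\mathcal F}(f,x)$ has a greatest element $\Phi_{\mathcal F}(f)(x)$.

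The set is finite and contains $\bot$, so it suffices to show that it is directed. Write $K=K_{\mathcal F}(x)$. Let $m,m'$ be members with $j(m)>j(m')=k$. Choose $z_1,\dots,z_r\in K^{(k-1)}$ at which $df$ takes all of its values on $K^{(k-1)}$. Put $z=z_1\wedge\dots\wedge z_r$ and $m''=df(z)$. Since $z\in K^{(k)}$, we have $m,m'\leq m''$. Also $m''$ is a lower bound of $df(K^{(k-1)})$. Either $m''=m'$ or $j(m'')\leq k-1$, and in both cases $m''\in E_{\mathcal F}(f,x)$.

Claim 2: $\Phi_{\mathcal F}$ is a deflation on $[S\to B]$.

By the properties of $K_{\mathcal F}$, the map $\Phi_{\mathcal F}(f)$ is Scott continuous and lies below $df$. It is monotone in $f$. It depends only on the truth values of finitely many conditions $C\subseteq(df)^{-1}(\ua m)$, where $C$ is closed and $m\in D$. The sets $(df)^{-1}(\ua m)$ are open, so by compactness each of these conditions is Scott open in $f$. Hence $\Phi_{\mathcal F}$ is Scott continuous and has finite image.

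Claim 3: The family $(\Phi_{\mathcal F})$ is directed and $\bigvee_{\mathcal F}\Phi_{\mathcal F}(f)=df$.

Clearly $\Phi_{\mathcal F}$ increases with $\mathcal F$. Let $m=df(x)$. By continuity of $\wedge$, the point $x$ has a closed neighborhood $C$ with $C^{(r)}\subseteq(df)^{-1}(\ua m)$. If $\mathcal F$ contains $(\ua\ii C,\ua C)$, then $m\in E_{\mathcal F}(f,x)$, and so $\Phi_{\mathcal F}(f)(x)=m$.
\end{proof}

\begin{corollary}\label{SR}
The dcpos isomorphic to some $S\times B$, with $S$ a compact semilattice and $B$ an RB-domain, form a cartesian closed category in $\LcS$.
\end{corollary}
\begin{proof}
We have $\Sigma(S\times B)=\Sigma S\times\Sigma B$, which is locally compact and sober. Closure under products is clear. Moreover,
$$[S\times B\to S'\times B']\cong[B\to[S\to S']]\times[B\to[S\to B']].$$
The first factor is a compact semilattice by Corollary \ref{PT}. The second is an RB-domain by Theorems \ref{SB} and \ref{jung}.
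\end{proof}

\section{A characterization of RB-domains}

In this section we prove that no other FS-domain can be combined with all compact semilattices. Observe that a principal ideal $\da u$ of an FS-domain is an FS-domain, since a map finitely separated by $M$ restricts to one finitely separated by $M\cap\da u$. We first reduce the problem to principal ideals.

\begin{lemma}\label{local}
An FS-domain $Y$ is an RB-domain if all its principal ideals are RB-domains.
\end{lemma}
\begin{proof}
Let $\mathcal E$ be an approximate identity on $Y$. Let $\delta\in\mathcal E$ be finitely separated by $M$, and put $r=|M|$. By Lemma \ref{criterion} it suffices to find a deflation $\rho\geq\delta^3$.

For $m\in M$, the identity of $\da m$ is the directed supremum of the deflations $\eta^2d$, where $\eta\in\mathcal E$ and $d$ ranges over an approximate identity of deflations on $\da m$. For each $\varepsilon\in\mathcal E$, the restriction of $\varepsilon^2$ to $\da m$ is way below this identity. So we can choose successively $\delta=\varepsilon_0\leq\varepsilon_1\leq\dots\leq\varepsilon_r$ in $\mathcal E$, and deflations $d_{m,j}$ on $\da m$, such that
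$$\varepsilon_{j-1}^2\leq d_{m,j}\leq\varepsilon_j^2\quad\mbox{on }\da m\qquad(m\in M,\ j\in[r]).$$
For $y\in Y$, the set $\pi(y)=\{m\in M:\delta(y)\leq m\}$ is nonempty. Let $m(y)$ be its first element in a fixed enumeration of $M$, and let $j(y)=r+1-|\pi(y)|$. Define
$$\rho(y)=d_{m(y),j(y)}(\delta(y)).$$
Then $\rho$ has finite image and $\delta^3\leq\rho\leq\id$. Let $y\leq y'$, so that $\pi(y)\supseteq\pi(y')$. If the two sets are equal, then clearly $\rho(y)\leq\rho(y')$. Otherwise $j(y)<j(y')$, and
$$\rho(y)\leq\varepsilon_{j(y)}^2\delta(y)\leq\varepsilon_{j(y')-1}^2\delta(y')\leq\rho(y').$$
Along a directed set, $\pi$ is eventually equal to its value at the supremum. Hence $\rho$ is Scott continuous.
\end{proof}

\begin{theorem}\label{top}
Let $T$ be an FS-domain with a greatest element $u$. If $[[X_{\mathbf b}\to T]\to T]$ is meet-continuous for every sequence $\mathbf b$, then $T$ is an RB-domain.
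\end{theorem}
\begin{proof}
Let $\mathcal E$ be an approximate identity on $T$, and let $\delta\in\mathcal E$ be finitely separated by $M$. By Lemma \ref{criterion} it suffices to find a deflation $\rho\geq\delta^5$.

For $a,b\geq1$, let $\mathcal A(a,b)$ be the set of order-reversing maps from $\{A\subseteq[b]:|A|\leq a\}$ to $T$, ordered pointwise. Call a monotone map $\Delta:\mathcal A(a,b)\to T$ a \emph{selector} if the following hold for all $\varphi\in\mathcal A(a,b)$ and $c\in M$:
\begin{enumerate}[(S1)]
\item if $\varphi(\{i\})\leq c$ for some $i\in[b]$, then $\Delta(\varphi)\leq c$;
\item if $c\leq\varphi(A)$ for all $A$, then $\delta(c)\leq\Delta(\varphi)$.
\end{enumerate}

Claim 1: There is $a\geq2$ such that $\mathcal A(a,b)$ has a selector for every $b$.

Suppose not. For each $n\geq2$ choose $b_n$ such that $\mathcal A(n,b_n)$ has no selector, and let $X=X_{\mathbf b}$. The set $O=\{(t,(A_n))\in X:t<1\}$ is Scott open. The closed sets
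$$K_k=\{(t,(A_n))\in X:t\leq1/k\mbox{ and }A_n=\emptyset\mbox{ for }n\leq k\}$$
decrease to $\{1\}$, so every open set containing $1$ contains some $K_k$. For $c\in M$ define $h_{c,k}:[X\to T]\to T$ by
$$h_{c,k}(f)=\begin{cases}c&\mbox{if }f(x)\leq c\mbox{ for some }x\in K_k,\\ u&\mbox{otherwise.}\end{cases}$$
Since $K_k$ is compact, $h_{c,k}$ is Scott continuous, and it increases with $k$. Let $\mathrm{ev}(f)=f(1)$. If $f(1)\not\leq c$, then $h_{c,k}(f)=u$ for large $k$. Hence $\mathrm{ev}\leq\bigvee_kh_{c,k}$.

Let $s_c\in[X\to T]$ take the value $c$ on $O$ and $\bot$ elsewhere. The set
$$\mathcal U=\{G\in[[X\to T]\to T]:\delta(c)\ll G(s_c)\mbox{ for all }c\in M\}$$
is Scott open and contains $\mathrm{ev}$. Starting from $\mathrm{ev}$, apply meet-continuity once for each $c\in M$, passing each time to a smaller element of $\mathcal U$. We obtain $G\in\mathcal U$ and $k\geq 1$ with $G\leq h_{c,k}$ for all $c\in M$.

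Fix $n>k$. On $O$ we have $|A_n|<n$. So for $\varphi\in\mathcal A(n,b_n)$ we may let $f_\varphi:X\to T$ take the value $\varphi(A_n)$ on $O$ and $\bot$ elsewhere. This map is Scott continuous, and $\Delta(\varphi)=G(f_\varphi)$ is monotone in $\varphi$. The points $e_{n,i}$ of Example \ref{X} lie in $K_k$, and $f_\varphi(e_{n,i})=\varphi(\{i\})$. Hence $G\leq h_{c,k}$ gives (S1). If $c\leq\varphi(A)$ for all $A$, then $s_c\leq f_\varphi$, and $G\in\mathcal U$ gives (S2). So $\Delta$ is a selector on $\mathcal A(n,b_n)$, a contradiction.

Fix $a$ as in Claim 1. For a strictly increasing map $\iota:[k]\to[b]$ and $\varphi\in\mathcal A(a,k)$, define $\iota_*\varphi\in\mathcal A(a,b)$ by $\iota_*\varphi(A)=\varphi(\iota^{-1}(A))$.

Claim 2: There is a map $\Delta:\bigcup_k\mathcal A(a,k)\to T$ that is a selector on each $\mathcal A(a,k)$ and satisfies $\Delta(\kappa_*\varphi)=\Delta(\varphi)$ for all strictly increasing $\kappa$.

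Choose a selector $\Delta_b$ on each $\mathcal A(a,b)$ and a free ultrafilter on the positive integers. For $\varphi\in\mathcal A(a,k)$, put
$$\Delta(\varphi)=\lim_{i_1}\cdots\lim_{i_k}\lim_b\Delta_b(\iota_*\varphi),\qquad\mbox{where }\iota(j)=i_j.$$
All limits are taken along the ultrafilter in the Lawson topology of $T$. They make sense because $\iota_*\varphi$ is defined whenever $i_1<\dots<i_k\leq b$. Each $\varphi\mapsto\Delta_b(\iota_*\varphi)$ is a selector on $\mathcal A(a,k)$. The order is closed, so limits of selectors are selectors. Finally, $\iota_*\kappa_*\varphi=(\iota\kappa)_*\varphi$ does not depend on the variables $i_j$ with $j$ outside the image of $\kappa$. Deleting the limits over these variables gives $\Delta(\kappa_*\varphi)=\Delta(\varphi)$.

Since $\delta^2\ll\id$, there is $\gamma\in\mathcal E$ with $\gamma^a\geq\delta^2$. Let $\gamma$ be finitely separated by a set $N$ containing $u$. For $y\in T$, put
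$$N_0(y)=\{u\},\qquad N_j(y)=\{m\in N:\gamma^j\delta(y)\leq m\}\quad(j\in[a]).$$
Then $N_0(y)\subseteq\dots\subseteq N_a(y)$. For $j\in[a]$, choose $m_j\in N$, depending on $y$, with $\gamma^j\delta(y)\leq m_j\leq\gamma^{j-1}\delta(y)$. Thus $m_j$ belongs to $N_j(y)$ and is a lower bound of $N_{j-1}(y)$. Let
$$\mathcal T(y)=\Bigl\{\varphi\in\bigcup\nolimits_k\mathcal A(a,k):\varphi(A)\in N_{|A|}(y)\mbox{ for all }A\Bigr\}.$$
It contains the map $\varphi_y\in\mathcal A(a,1)$ given by $\varphi_y(\emptyset)=u$ and $\varphi_y(\{1\})=m_1$.

Claim 3: $\Delta(\mathcal T(y))$ is filtered.

Let $\varphi\in\mathcal A(a,k)$ and $\psi\in\mathcal A(a,k')$ belong to $\mathcal T(y)$. Let $\kappa$ and $\kappa'$ embed $[k]$ and $[k']$ as the initial block $I$ and the final block $J$ of $[k+k']$. For $A\subseteq[k+k']$ with $|A|\leq a$, put
$$\chi(A)=\begin{cases}\kappa_*\varphi(A)&\mbox{if }A\subseteq I,\\ \kappa'_*\psi(A)&\mbox{if }A\subseteq J,\\ m_{|A|}&\mbox{if $A$ meets both blocks.}\end{cases}$$
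The first two cases agree at $A=\emptyset$, and always $\chi(A)\in N_{|A|}(y)$. If $A$ meets both blocks and $A'\subsetneq A$, then $\chi(A')\in N_{|A|-1}(y)$, and so $\chi(A)\leq\chi(A')$. Hence $\chi$ is order-reversing and $\chi\in\mathcal T(y)$. Moreover, $\chi(A)\leq\chi(A\cap I)=\kappa_*\varphi(A)$, and likewise $\chi\leq\kappa'_*\psi$. By Claim 2, $\Delta(\chi)\leq\Delta(\varphi)$ and $\Delta(\chi)\leq\Delta(\psi)$.

As $T$ is a compact pospace, we may define $\rho(y)=\bigwedge\Delta(\mathcal T(y))$.

Claim 4: $\rho$ is a deflation and $\delta^5\leq\rho$.

If $y\leq y'$, then $\mathcal T(y')\subseteq\mathcal T(y)$, so $\rho$ is monotone. The value $\rho(y)$ depends only on the tuple $(N_j(y))_j$. This tuple takes finitely many values, and along a directed set it is eventually equal to its value at the supremum. So $\rho$ has finite image and is Scott continuous.

Choose $c\in M$ with $\delta(y)\leq c\leq y$. Since $m_1\leq\delta(y)\leq c$, (S1) gives $\rho(y)\leq\Delta(\varphi_y)\leq c\leq y$. Next choose $c'\in M$ with $\delta^4(y)\leq c'\leq\delta^3(y)$. Every value of every $\varphi\in\mathcal T(y)$ lies above $\gamma^a\delta(y)$, and $\gamma^a\delta(y)\geq\delta^3(y)\geq c'$. By (S2), $\rho(y)\geq\delta(c')\geq\delta^5(y)$.
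\end{proof}

\begin{theorem}\label{main2}
For an FS-domain $Y$, the following conditions are equivalent:
\begin{enumerate}[\rm (1)]
\item $Y$ is an RB-domain.
\item $[S\to Y]$ is an FS-domain for every compact semilattice $S$.
\item Some cartesian closed category in $\LcS$ contains $Y$ and all compact semilattices.
\item Some cartesian closed category of core compact dcpos contains $Y$ and all metrizable compact semilattices.
\item $[[S\to Y]\to Y]$ is meet-continuous for every metrizable compact semilattice $S$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2): By Theorem \ref{SB}.

(2) $\Rightarrow$ (5): By Theorem \ref{jung}, $[[S\to Y]\to Y]$ is a domain.

(1) $\Rightarrow$ (3) $\Rightarrow$ (4): By Corollary \ref{SR}.

(4) $\Rightarrow$ (5): The category contains $Z=[[S\to Y]\to Y]$ and $[Z\to Z]$. So $Z$ is meet-continuous by Theorem \ref{known}(2).

(5) $\Rightarrow$ (1): Let $u\in Y$, $T=\da u$ and $S=X_{\mathbf b}$. Then $[[S\to Y]\to T]$ is a Scott closed subset of $[[S\to Y]\to Y]$. It has $[[S\to T]\to T]$ as a retract: restrict to the Scott closed set $[S\to T]$, and extend from that set by the value $u$. By Lemma \ref{inherit}, $[[S\to T]\to T]$ is meet-continuous. So $T$ is an RB-domain by Theorem \ref{top}, and $Y$ is an RB-domain by Lemma \ref{local}.
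\end{proof}

\begin{remark}
A single compact semilattice suffices as a test. Let $X^*$ be the product of all the $X_{\mathbf b}$. Each $X_{\mathbf b}$ is a retract of $X^*$, and function spaces preserve retracts. So an FS-domain $Y$ is an RB-domain if and only if $[[X^*\to Y]\to Y]$ is meet-continuous.
\end{remark}

\begin{corollary}\label{two}
For a cartesian closed category $\mathbf D$ of domains, the following conditions are equivalent:
\begin{enumerate}[\rm (1)]
\item Some cartesian closed category of core compact dcpos contains $\mathbf D$ and all compact semilattices.
\item $\mathbf D$ consists entirely of L-domains or entirely of RB-domains.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) $\Rightarrow$ (2): By Theorems \ref{jung} and \ref{main2}.

(2) $\Rightarrow$ (1): By Theorem \ref{main1} and Corollary \ref{SR}.
\end{proof}

\section{Conclusion}

We have settled one half of the classification of cartesian closed categories of pointed core compact well-filtered dcpos. Those containing an object that is not stably compact have a largest member, the category $\KL$. It is obtained from the L-domains by allowing compact semilattices, instead of continuous lattices, as principal ideals.

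We have not classified the stably compact half. There we have determined which FS-domains can be combined with all compact semilattices, and they are exactly the RB-domains. In particular, the FS-domains of \cite{CKL26,Abb} cannot be so combined.

Our methods leave the following questions open.

\begin{question}
Is $\KL$ maximal among all cartesian closed categories of core compact dcpos, with no assumption of well-filteredness?
\end{question}

\begin{question}
Suppose that a domain lies in a cartesian closed category in $\LcS$ together with all compact semilattices. Must it be an L-domain or an RB-domain?
\end{question}

\begin{question}
Is there a metrizable compact semilattice $S$ such that every FS-domain $Y$ for which $[S\to Y]$ is an FS-domain is an RB-domain?
\end{question}

\end{document}
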